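\documentclass{amsart}

\usepackage{amssymb,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\swapnumbers

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\T{\mathbb{T}}
\newcommand\G{\mathbf{G}}
\newcommand\X{\mathbf{X}}
\newcommand\kk{\mathfrak{k}}
\newcommand\s{\mathfrak{s}}
\newcommand\bu{\bullet}
\newcommand\n{^{-1}}
\newcommand\coarse{{\mathrm{coarse}}}
\DeclareMathOperator\ev{ev}

\begin{document}

\title{Toric Symplectic Stacks and Gerbes}
\author{Claude}
\date{Autonomous unpublished manuscript}
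\maketitle

\begin{abstract}
We classify Hamiltonian actions of an $n$-dimensional stacky torus on $2n$-dimensional \'etale symplectic stacks, without assuming compactness, connected moment fibers, or generic freeness. The invariants are a decorated gerbe over the orbit space and a real cohomology class of degree two. Three hypotheses remain, and we show that none of them can be omitted. The result extends the theorem of Karshon and Lerman to stacks, and it extends and corrects Hoffman's classification of compact toric symplectic stacks. As an application, we classify compact toric symplectic orbifolds with arbitrary generic isotropy.
\end{abstract}

\section{Introduction}

Let a torus $\T=V/Q$ of dimension $n$ act effectively on a symplectic manifold $M$ of dimension $2n$, with moment map $\mu\colon M\to V^*$. Two theorems classify such actions.
\begin{itemize}
\item If $M$ is compact and connected, it is determined by the convex polytope $\mu(M)$. This is due to Delzant \cite{De}.
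\item In general, $M$ is determined by the orbit space $W=M/\T$, the map $\psi\colon W\to V^*$ induced by $\mu$, and a class in $H^2(W;Q\times\R)$, which can be arbitrary. This is due to Karshon and Lerman \cite{KL}.
\end{itemize}

Lerman and Tolman \cite{LT} extended the first theorem to effective orbifolds, and Prato \cite{Pr} extended Delzant's construction to non-rational simple polytopes. Hoffman \cite{H} placed these results in a common framework. There $M$ is replaced by an \'etale stack $\X$, and $\T$ by a stacky torus $\G=[V/Q]$. Here $Q$ is a finitely generated abelian group, which acts through a homomorphism $\partial\colon Q\to V$ with spanning image. Besides $\dim\X=2n$, he assumes that $\X$ is compact and connected, that each fiber of $\mu$ is one orbit, that $\G$ acts freely on regular fibers, and that regular points are dense. His main theorem \cite[Theorem~6.1]{H} states that $\X$ is then classified by its moment polytope, with a cyclic subgroup $\Lambda_f\subset\partial(Q)$ attached to each facet $f$.

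We ask how much of this list of assumptions is needed. We keep the condition on the dimension, and otherwise require only that the orbit space $W$ is Hausdorff, that each of its components contains a regular orbit, and that the regular orbits have countably many periods in all (Definition~\ref{toricdef}). Each of these is automatic for an effective torus action on a manifold. Our main result, Theorem~\ref{main}, says that such stacks are classified by a decorated gerbe over $W$ together with a class in $H^2(W;\R)$, and that all such data occur. It goes beyond the earlier work in the following ways.

First, there is no compactness or properness hypothesis, either on $\X$ or on $\mu$. For generically free actions the invariants reduce to $(W,\psi)$, an element $q_f\in Q$ for each facet, and a class in $H^2(W;Q\times\R)$. This is the theorem of Karshon and Lerman for an arbitrary stacky torus (Corollary~\ref{free}). The main difficulty is local: the stacks need not be separated, so there is no slice theorem to start from. We derive a normal form from the topology of $W$ (Theorem~\ref{normalform}). Unlike \cite{LS,RZ}, we assume nothing about the existence of a special atlas.

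Second, the generic stabilizers may be infinite or non-abelian, and may change from point to point. Lerman and Malkin \cite{LM} constructed toric orbifolds with non-abelian generic isotropy. Corollary~\ref{orbifolds} classifies the compact connected ones.

Third, even under the hypotheses of \cite{H}, the complete invariant consists of the elements $q_f\in Q$, and not of the groups $\Lambda_f=\Z\,\partial(q_f)$. We find that \cite[Theorem~6.1]{H} is correct when $\partial$ is injective, and fails for every other stacky torus of positive dimension (Corollary~\ref{compact}, Example~\ref{counter}). Labels in $Q$ are familiar from constructions of toric stacks: they appear in the stacky fans of \cite{BCS}, the stacky polytopes of \cite{Sa}, the calibrations of \cite{KLMV}, and Section~9 of \cite{H} itself. The classification of smooth toric Deligne--Mumford stacks in algebraic geometry is due to Fantechi, Mann, and Nironi \cite{FMN}.

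Finally, one would like a classification with no hypothesis except the one on the dimension. We do not give one, and Proposition~\ref{wild} explains why: it would contain the classification of all complete integrable systems on simply connected manifolds. Omitting any one of our three conditions already produces infinite-dimensional moduli.

Several of the ideas below are borrowed. The use of second countability to trap trajectories comes from \cite[Lemma~4.3]{H}. The description of local automorphisms follows Haefliger and Salem \cite{HaS} and Lerman and Tolman \cite{LT}. The passage from a gerbe to a stack is a groupoid version of the cutting functor of \cite{KL}, and the real class goes back to Duistermaat \cite{Du}. Gerbes also occur, as an obstruction to existence, in Mol's classification \cite{Mol} of multiplicity-free actions of regular proper symplectic groupoids on manifolds.

Section~\ref{sec2} contains background, and Section~\ref{sec3} the definition of a toric symplectic stack. The local normal form is proved in Section~\ref{sec4}, and the invariants are defined in Section~\ref{sec5}. The main theorem and its corollaries are stated in Section~\ref{sec6}. The theorem is proved in Sections~\ref{sec7} and~\ref{sec8}, and the corollaries in Section~\ref{sec9}.

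\section{Background on Hamiltonian stacks}\label{sec2}

As in \cite{H}, the manifolds of objects and of arrows of a Lie groupoid are Hausdorff and second countable. We write $s,t$ for the source and target maps and $1_y$ for the unit at $y$. Throughout, $\G$ is a fixed stacky torus, presented by $\partial\colon Q\to V$ as above, and $n=\dim V$.

\subsection*{Hamiltonian groupoids}

A \emph{Hamiltonian groupoid} is a Lie groupoid $X_\bu=(X_1\rightrightarrows X_0)$ with discrete isotropy groups, equipped with the following structure.
\begin{enumerate}
\item A closed $2$-form $\omega$ on $X_0$ with $s^*\omega=t^*\omega$, whose kernel is the tangent bundle to the orbits.
\item An action of $V$ on $X_\bu$ by automorphisms, and a commuting action $g\mapsto q*g$ of $Q$ on $X_1$, such that $q*1_y$ is an arrow $y\to\partial q\cdot y$ and
\begin{equation}\label{crossed}
q*g=(q*1_{t(g)})\circ g=(\partial q\cdot g)\circ(q*1_{s(g)}).
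\end{equation}
\item A map $\mu\colon X_0\to V^*$, invariant under $X_1$ and $V$, with $\iota_{v_{X_0}}\omega=d\langle\mu,v\rangle$ for $v\in V$.
\end{enumerate}
By the strictification theorem of Hoffman and Sjamaar \cite{HS}, in the form \cite[Theorem~2.10]{H}, every Hamiltonian $\G$-stack $\X$ is presented by a Hamiltonian groupoid. An \emph{equivalence} of Hamiltonian $\G$-stacks is a $\G$-equivariant equivalence which preserves the symplectic form and the moment map. The \emph{orbit space} of $\X$ is $W=\X^\coarse/V$, where $\X^\coarse=X_0/X_1$. The map $X_0\to W$ is open, and $\mu$ induces $\psi\colon W\to V^*$.

\subsection*{The flow groupoid}

Let $e\colon M\to\X$ be an \'etale map from a manifold, for instance a transversal to the orbits in $X_0$. Then $M$ inherits a symplectic form and a map $\mu$. The functions $\langle\mu,v\rangle$ have commuting Hamiltonian vector fields $v_M$, which need not be complete.

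The \emph{flow groupoid} of $M$ is $K=(V\times M)\times_\X M\rightrightarrows M$. An arrow $y\to y'$ is a pair $(g,v)$, where $v\in V$ and $g\colon v\cdot e(y)\to e(y')$. The product is $(g',v')(g,v)=(g'\circ(v'\cdot g),v+v')$. The orbit space of $K$ is an open subset of $W$. There is a homomorphism $\tau\colon K\to V$, $(g,v)\mapsto v$, and for $q\in Q$ there are elements
\[
\theta(q)=\big((q*1_{e(y)})\n,\partial q\big)
\]
of the isotropy groups $K_y$. They are multiplicative in $q$, and $k\,\theta(q)=\theta(q)\,k$ for all $k\in K$ by \eqref{crossed}. An equivalence of Hamiltonian stacks does not change $(K,\tau,\theta)$.

The map $(s,\tau)\colon K\to M\times V$ is a local diffeomorphism, and it identifies the Lie algebroid of $K$ with the action algebroid of the vector fields $v_M$. If these are complete, then $V$ acts on $M$, and Lie's second theorem \cite[Chapter~6]{MM} gives a morphism $V\ltimes M\to K$. We write $\rho_v\colon y\to v\cdot y$ for the resulting arrows. They satisfy $\tau(\rho_v)=v$.

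\begin{lemma}\label{strict}
Suppose that $e$ is an atlas and the $v_M$ are complete. Then $\ker\tau\rightrightarrows M$, with the actions
\[
v\cdot g=\rho_v\,g\,\rho_v\n,\qquad q*g=\rho_{\partial q}\,\theta(q)\n g,
\]
is an \'etale Hamiltonian groupoid presenting $\X$. If $X_\bu$ is itself \'etale and $M=X_0$, then this construction returns $X_\bu$.
\end{lemma}

\begin{proof}
The axioms follow from the centrality of $\theta$, and the last claim follows from the definitions, with $\rho_v=(1,v)$. Let $M'\to M$ be an open cover on which $e$ lifts to $X_0$. Let $Y_\bu$ be the pullback of $X_\bu$ along $V\times M'\to X_0$, $(v,y)\mapsto v\cdot e(y)$. Its arrows are the pairs $(v,k)\colon(v+\tau k,s(k))\to(v,t(k))$, with $k$ in the flow groupoid of $M'$. The group $V$ acts by translating $v$, and $q*(v,k)=(v+\partial q,\theta(q)\n k)$. Both $Y_\bu\to X_\bu$ and the map $Y_\bu\to\ker\tau$ given by
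\[
(v,y)\mapsto v\cdot y,\qquad (v,k)\mapsto\rho_v\,k\,\rho_{v+\tau k}\n
\]
are equivariant Morita morphisms. Under both, the form pulls back to $\omega+\langle dv\wedge d\mu\rangle$ and the moment map to $\mu$.
\end{proof}

\subsection*{Charts and models}

A \emph{chart} is a convex set $\Omega\subset V^*$ together with affine functions $\ell_1,\dots,\ell_m$ on $V^*$, whose differentials $v_1,\dots,v_m\in V$ are linearly independent. We require that $\Omega$ is relatively open in the cone $\{\ell_1\ge0,\dots,\ell_m\ge0\}$ and contains a point where all the $\ell_a$ vanish. Put $\Lambda=\bigoplus\Z v_a$. For $p\in\Omega$, let $\Lambda_p$ be generated by the $v_a$ with $\ell_a(p)=0$, and let $\s_p$ be its real span.

The \emph{model} over $\Omega$ is the symplectic quotient
\[
E_\Omega=\big\{(u,p,z)\in V\times\Omega\times\C^m\bigm|\pi|z_a|^2=\ell_a(p)\text{ for all }a\big\}\big/\R^m,
\]
for the form $\langle du\wedge dp\rangle+\sum dy_a\wedge dx_a$ and the action $(u,p,z)\mapsto(u-\sum t_av_a,\,p,\,e^{2\pi it}z)$. The group $V$ acts by translating $u$, with moment map $\mu=p$. If $\kk$ is a complement to the span of $\Lambda$, then $E_\Omega$ is a contractible open subset of $\kk\times\kk^*\times\C^m$. Taking $u=0$ and $z_a\ge0$ defines a continuous section $\sigma\colon\Omega\to E_\Omega$. The fiber $\mu\n(p)$ is the orbit of $\sigma(p)$, whose stabilizer is $\Lambda+\s_p$. We use two further facts.

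A small convex neighborhood $U$ of $p$ in $\Omega$, with those $\ell_a$ which vanish at $p$, is again a chart. The rule $v\cdot\sigma(p')\mapsto v\cdot\sigma(p')$ defines a symplectic covering map from $E_U$ onto $\mu\n(U)\subset E_\Omega$.

A smooth map $\alpha\colon\Omega\to V$ defines a diffeomorphism $y\mapsto\alpha(\mu(y))\cdot y$ of $E_\Omega$, which adds $\langle d\alpha\wedge dp\rangle$ to the symplectic form. So it is symplectic exactly when the $1$-form $\langle\alpha,dp\rangle$ is closed. In that case we call $\alpha$ \emph{closed}.

The classical local normal form reads as follows; see \cite{De} and \cite[Appendix~B]{KL}.

\begin{theorem}\label{classical}
Let $L\subset V$ be a lattice, and let $V/L$ act effectively and in a Hamiltonian fashion on a connected symplectic manifold of dimension $2n$. Then each orbit has an invariant neighborhood isomorphic to $E_\Omega/L$, for a chart $\Omega$ whose vectors $v_a$ extend to a basis of $L$.
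\end{theorem}

\section{Toric symplectic stacks}\label{sec3}

Let $\X$ be a Hamiltonian $\G$-stack and let $y$ be a point of an \'etale atlas $M$. We call $y$ \emph{regular} if $d\mu_y$ is surjective. The \emph{periods} of $y$ are the elements of $\tau(K_y)$, that is, the vectors in $V$ which fix the image of $y$ in $\X^\coarse$. We say that $\G$ acts \emph{freely} at $y$ if $\theta\colon Q\to K_y$ is bijective. These notions depend only on the image of $y$ in $W$.

\begin{definition}\label{toricdef}
A Hamiltonian $\G$-stack $\X$ of dimension $2n$ is a \emph{toric symplectic stack} if:
\begin{enumerate}[(T1)]
\item The orbit space $W$ is Hausdorff.
\item Each connected component of $W$ contains a regular orbit.
\item The set of all periods of all regular points is countable.
\end{enumerate}
It is \emph{generically free} if $\G$ acts freely at every regular point.
\end{definition}

Freeness at the regular points implies (T3), since the periods then form the group $\partial(Q)$. The action is \emph{proper} if every sequence $k_r\in K$ with convergent sources and targets has a subsequence which converges after multiplication by suitable elements $\theta(q_r)$. We will see in Lemma~\ref{proper} that properness implies (T1) and (T3).

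\begin{remark}\label{compare}
The compact toric symplectic stacks of \cite[Definition~3.2]{H} are toric and generically free. Indeed, each fiber of $\mu$ is assumed there to be one orbit. Hence $\psi$ is injective, which gives (T1), and regular points lie over regular values. For a regular value $p$, the orbit map $\G\to\mu\n(p)$ is assumed to be an equivalence, and it is fully faithful exactly when $\theta\colon Q\to K_y$ is bijective. Density of the regular points gives (T2).
\end{remark}

We now show that the three conditions are needed. Let $N$ be a symplectic manifold of dimension $2n$ with a Hamiltonian action of $V$. The action groupoid $Q\ltimes N$ is a Hamiltonian groupoid, and presents a Hamiltonian $\G$-stack $\X_N$. Its orbit space is $N/V$. If $V_y$ is the stabilizer of $y\in N$, then $K_y=Q\times V_y$, and the periods of $y$ form the group $\partial(Q)+V_y$.

\begin{proposition}\label{wild}
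If $N$ and $N'$ are simply connected, then $\X_N$ and $\X_{N'}$ are equivalent if and only if $N$ and $N'$ are isomorphic Hamiltonian $V$-manifolds.
\end{proposition}

\begin{proof}
The map $N\to\X_N$ is a principal $Q$-bundle, so it is the universal covering. An equivalence therefore lifts to a diffeomorphism $N\to N'$. This preserves the forms and moment maps, and hence the actions. The converse is clear.
\end{proof}

\begin{example}
Let $n=1$, and let $\G$ be arbitrary.
\begin{enumerate}
\item Let $N=\R^2$ and $\mu=F(xy)$, where $F$ is an increasing diffeomorphism of $\R$ fixing $0$. No regular trajectory is periodic, so $\G$ acts freely at all regular points, and only (T1) fails. The Taylor series of $F$ at $0$ is the Birkhoff normal form of $\mu$, so it is an invariant of $\X_N$. The pair $(W,\psi)$ does not depend on $F$.
\item Let $N=S^2$ and $\mu=F(z)$, where $z$ is the height and $F\colon[-1,1]\to[0,1]$ is an increasing diffeomorphism. Then $\X_N$ is compact and $W=[0,1]$. If $F$ is not affine, then only (T3) fails. The areas of the sublevel sets of $\mu$ determine $F$, so different $F$ give inequivalent stacks.
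\end{enumerate}
In any dimension, only (T2) fails for the trivial action on an arbitrary symplectic manifold $N$.
\end{example}

\section{Local normal form}\label{sec4}

A \emph{standard groupoid} is an \'etale Hamiltonian groupoid whose manifold of objects is a countable disjoint union of models $E_i=E_{\Omega_i}$, with their given forms, actions, and moment maps.

\begin{theorem}[Local normal form]\label{normalform}
Let $\X$ be a Hamiltonian $\G$-stack of dimension $2n$ which satisfies \textup{(T3)}. Then $\X$ is presented by a standard groupoid if and only if it satisfies \textup{(T2)} and $W$ is locally Hausdorff.
\end{theorem}

\begin{proof}
For a standard groupoid, the regular points are dense and the charts $\Omega_i$ embed as open subsets of $W$. So the conditions are necessary. The converse takes three lemmas. Lemma~\ref{trap} produces an \'etale neighborhood on which the flows are complete. Lemma~\ref{lattice} finds a lattice of periods on each component of its regular set, and Lemma~\ref{dense} shows that there is only one component. After that we can apply Theorem~\ref{classical}.

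Let $X_\bu$ be a Hamiltonian groupoid presenting $\X$, and let $x\in X_0$ lie in the closure of the set of regular points. Choose a transversal $M$ through $x$. Let $\s=\{v\in V\mid v_M(x)=0\}$, and let $\kk$ be a complement to $\s$. Let $S_0\subset M$ be a small open ball centered at $x$, of codimension $\dim\kk$, and transverse to the vector fields $b_M$, $b\in\kk$. The map $(b,y)\mapsto b\cdot y$ from $E_0=\kk\times S_0$ to $X_0$ induces an \'etale map $E_0\to\X$. Let $K$ be its flow groupoid and let $\varpi\colon S_0\to W$ be the projection. We take $S_0$ so small that $\varpi(S_0)$ is Hausdorff.

The vector fields of $\kk$ on $E_0$ are the translations. So each $v_{E_0}$ is translation invariant, and projects to a vector field $\bar v$ on $S_0$. A trajectory of $v_{E_0}$ exists as long as its projection does, and $\varpi$ is constant along the projection.

\begin{lemma}\label{trap}
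There is a connected open neighborhood $S$ of $x$ in $S_0$ such that the vector fields $v_{E_0}$ are complete on $E=\kk\times S$, and each fiber of $\varpi$ meets $S$ in a compact set.
\end{lemma}

\begin{proof}
Let $Z=\varpi\n(\varpi(x))$. Arrows of $K$ preserve $\mu$, so for $v\in\s$ the differential of $\langle\mu,v\rangle$ vanishes on the whole $K$-orbit of $x$. Hence all the $\bar v$ vanish on $Z$. The target map followed by projection to $S_0$ sends the source fiber $s\n(x)\subset K$ onto $Z$, and we have just seen that its derivative is zero. Since $s\n(x)$ has countably many components, $Z$ is countable.

We can therefore choose a closed ball $D\subset S_0$, centered at $x$, whose boundary sphere $\Sigma$ misses $Z$. The compact set $\varpi(\Sigma)$ is closed in $\varpi(S_0)$. So $D'=D\setminus\varpi\n(\varpi(\Sigma))$ is an open neighborhood of $x$. Let $S$ be the component of $x$ in $D'$. A trajectory of $\bar v$ which starts in $S$ never meets $\Sigma$, so it is complete and stays in $S$. A fiber of $\varpi$ which meets $S$ intersects $D$ in a compact subset of $D'$, and $S$ is closed in $D'$.
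\end{proof}

Now $V$ acts on the connected manifold $E$. Write $V_y$ for the stabilizer of $y\in E$. By the choice of $x$, the set of regular points of $E$ is not empty. Let $R$ be one of its components.

\begin{lemma}\label{lattice}
All points of $R$ have the same stabilizer $P\subset V$, and $P$ projects isomorphically onto a lattice in $V/\kk$.
\end{lemma}

\begin{proof}
Let $y\in R$, and let $O$ be the intersection of its $K$-orbit with $E$. It consists of regular points in one fiber of $\mu$. Near such points the fiber is an $n$-manifold in which the $V$-orbits are open. So $V\cdot y$ is open and closed in $O$, and is homeomorphic to $V/V_y$. By Lemma~\ref{trap}, $O/\kk$ is compact. Hence $V/(V_y+\kk)$ is compact and Hausdorff. Since $V_y$ is discrete and meets $\kk$ trivially, it projects isomorphically onto a lattice.

Let $v\in V_y$. The action is locally free, and locally transitive on the fibers of $\mu$, near $y$. By the implicit function theorem there is a smooth function $v(y')$ near $y$ with $v(y)=v$ and $v(y')\cdot y'=y'$. Its values are periods of regular points, so by (T3) it is constant near $y$. Thus the fixed set of $v$ is open in $R$. It is also closed, so it is all of $R$.
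\end{proof}

\begin{lemma}\label{dense}
The set $R$ is dense in $E$.
\end{lemma}

\begin{proof}
Let $y$ be a point of the frontier $\bar R\setminus R$. It is not regular, and $P\subset V_y$. Let $\s'$ be the span of $P$, so that $V/P=\kk\times\s'/P$. The group $V_y$ injects into $V/\kk$, and its image is closed, being the stabilizer of the image of $y$ in $S$. So the Lie group $V_y/P$ maps bijectively onto a compact subgroup of $V/(\kk+P)$, and is therefore compact. It follows that $V_y/P$ is a closed subgroup of the torus $\s'/P$. Its dimension is positive, so it contains a circle. Thus there is a nonzero $v\in P$ with $v_E(y)=0$.

Let $\phi_t$ be the flow of $v_E$, and let $A$ be the linearization of $v_E$ at $y$. Since $\phi_1$ is the identity on the open set $R$, its derivative at $y$ is the identity, so $e^A=1$. We claim that $A\ne0$, and use Bochner's averaging argument. If $A=0$, then in coordinates centered at $y$ the map
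\[
h(z)=\int_0^1\phi_t(z)\,dt
\]
has derivative $1$ at $y$, so it is injective near $y$. For $z\in R$ near $y$, periodicity gives $h(\phi_t(z))=h(z)$ for all small $t$. Then $v_E(z)=0$, which is impossible at a regular point.

From $A\neq0$ and $e^A=1$ we get a pair of non-real eigenvalues, so $A$ has rank at least $2$. Hence the frontier of $R$ lies in the union, over $v\in P$, of the sets where $v_E$ vanishes and its linearization has rank at least $2$. Each of these sets is locally contained in a submanifold of codimension $2$. By transversality, a closed set contained in countably many such submanifolds does not disconnect $E$. The complement of the frontier is the disjoint union of the open sets $R$ and $E\setminus\bar R$, so the second one is empty.
\end{proof}

By Lemma~\ref{dense}, $P$ acts trivially on $E$. Choose a lattice $P'\subset\kk$. The torus $V/(P+P')$ acts on $E/P'$, and it acts freely on the image of $R$. By Theorem~\ref{classical}, some model $E_\Omega$ covers an invariant neighborhood of the image of $x$. Since $E_\Omega$ is simply connected, this covering lifts to $E$. We obtain an \'etale map $E_\Omega\to\X$ which preserves the form and the moment map, and whose image contains $x$.

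Regular points are dense in $E_\Omega$. So the closure of the set of regular orbits is open in $W$, and by (T2) it is all of $W$. Thus every point of $\X$ lies in the image of a model. Countably many models form an atlas, and Lemma~\ref{strict} gives the required groupoid.
\end{proof}

Two standard groupoids are \emph{linked} if there is a standard groupoid on the disjoint union of their manifolds of objects which restricts to each of them, and in which each of them meets every orbit. We use the word in the same sense for the other kinds of groupoid defined below. In each case it means Morita equivalence compatible with the given structure.

\begin{lemma}\label{link}
Two standard groupoids $X_\bu$ and $X'_\bu$ present equivalent Hamiltonian $\G$-stacks if and only if they are linked.
\end{lemma}

\begin{proof}
If they are linked, the two inclusions are equivariant Morita morphisms preserving the forms and moment maps. Conversely, an equivalence makes $X_0\sqcup X_0'$ an atlas of a single Hamiltonian stack, and Lemma~\ref{strict} provides the linking groupoid.
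\end{proof}

\section{Moment gerbe}\label{sec5}

We first describe the invariants abstractly, and then extract them from a standard groupoid.

A \emph{moment domain} is a second countable Hausdorff space $W$ with a map $\psi\colon W\to V^*$, such that $W$ is covered by open sets which $\psi$ maps homeomorphically onto charts. It is a manifold with corners. Its \emph{facets} are the closures of the components of the stratum of codimension one. The map $\psi$ sends each facet into a hyperplane, so a facet meets a chart either in one of the sets $\{\ell_a=0\}$ or not at all.

A \emph{gerbe} over $W$ is a Hausdorff, second countable topological groupoid $\Gamma_1\rightrightarrows\Gamma_0=\coprod\Omega_i$, where $\{\Omega_i\}$ is a countable open cover of $W$. We require that $s$ and $t$ are local homeomorphisms, and that two objects are joined by an arrow exactly when they lie over the same point of $W$. Let $I\subset\Gamma_1$ be the union of the isotropy groups. It need not be locally trivial over $\Gamma_0$. A \emph{central section} over $A\subset W$ is a continuous section $\lambda$ of $I$ over the objects lying over $A$, with $w\,\lambda(s(w))=\lambda(t(w))\,w$ for all arrows $w$ over $A$. Because $\Gamma_1$ is Hausdorff, two sections over a connected set which agree at one point agree everywhere. We use this without further comment.

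\begin{definition}\label{decorated}
A \emph{decorated gerbe} is a gerbe $\Gamma_\bu$ over a moment domain, together with:
\begin{enumerate}
\item A locally constant map $\partial_\Gamma\colon I\to V$, which is a homomorphism on each isotropy group and is invariant under conjugation by arrows.
\item Central sections $\theta(q)$ over $W$, multiplicative in $q\in Q$, with $\partial_\Gamma\theta(q)=\partial q$.
\item For each facet $f$, a central section $\lambda_f$ over $f$, such that $\partial_\Gamma\lambda_f$ is a nonzero inward normal vector to $f$.
\end{enumerate}
An \emph{equivalence} of decorated gerbes is a homeomorphism of their domains, compatible with the maps $\psi$, under which they are linked by a decorated gerbe.
\end{definition}

\begin{lemma}\label{germs}
Let $\phi$ be a germ at $\sigma(p)$ of a symplectomorphism from $E_\Omega$ to $E_{\Omega'}$ with $\mu\circ\phi=\mu$. Then the two charts have the same affine functions vanishing at $p$. There is a germ at $p$ of a closed map $\alpha$ such that
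\begin{equation}\label{alpha}
\phi(v\cdot\sigma(p'))=(v-\alpha(p'))\cdot\sigma'(p')
\end{equation}
for $(v,p')$ near $\s_p\times\{p\}$. It is unique up to adding an element of $\Lambda'$.
\end{lemma}

\begin{proof}
Passing to the coverings $E_U$, we may assume for the existence part that all $\ell_a$ and $\ell'_a$ vanish at $p$. The map $\phi$ intertwines the Hamiltonian vector fields. So $\s_p=\s'_p$, and the symplectic representations of $\s_p$ on the two tangent spaces are isomorphic. Their nonzero weights are the bases dual to $(v_a)$ and to $(v'_a)$. Hence these bases agree up to order, and we may take the two models to be equal.

Use coordinates $(b,\xi,z)\in\kk\times\kk^*\times\C^m$ and write $\phi(0,\xi,z)=(\beta,\xi,\zeta)$, where $|\zeta_a|=|z_a|$. On an invariant neighborhood, $\phi$ commutes with the torus $\s_p/\Lambda_p$, which rotates the $z_a$. Restrict to real $z$. Then $\beta$ is even in each $z_a$, while $\zeta_a$ is odd in $z_a$ and even in the other variables. By Whitney's theorem on even functions \cite{Wh}, $\beta$ and $\zeta_a/z_a$ are smooth functions of $(\xi,z_1^2,\dots,z_m^2)$. These are affine coordinates of $p'$. Write $\zeta_a/z_a=e^{2\pi it_a}$ with $t_a$ smooth, and put $\alpha=-\beta-\sum t_av_a$. Then \eqref{alpha} holds for $v=0$, and for the other $v$ by equivariance. Since $\phi$ is symplectic, $\alpha$ is closed.

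The difference of two solutions lies in $\Lambda'$ at interior points, so it is constant near $p$.
\end{proof}

Let $X_\bu$ be a standard groupoid with charts $\Omega_i$, lattices $\Lambda_i$, and sections $\sigma_i$. Put $\Gamma_0=\coprod\Omega_i$, and write $p_i$ for the copy of $p\in V^*$ in $\Omega_i$. An arrow $g\in X_1$ from $\sigma_i(p)$ to a point of $E_j$ defines a germ $\phi$ as in Lemma~\ref{germs}. We define an arrow $p_i\to p_j$ of $\Gamma_1$ to be a pair $(g,\alpha)$, where $\alpha$ solves \eqref{alpha} for this germ. The product is
\[
(g',\alpha')(g,\alpha)=\big((-\alpha(p)\cdot g')\circ g,\ \alpha+\alpha'\big).
\]
Continuing $g$ along $\sigma_i$, and taking the germs of $\alpha$ at nearby points, gives local sections of $\Gamma_1$. These define its topology. The part of $\Gamma_1$ with target in $\Omega_j$ is a principal $\Lambda_j$-bundle over an open subset of $\sigma^*X_1$. So $\Gamma_1$ is Hausdorff and second countable. For $q\in Q$ and $\nu\in\Lambda_i$, put
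\[
\tau(g,\alpha)=\alpha(p),\qquad\theta(q)=\big((-q)*1_{\sigma_i(p)},\partial q\big),\qquad\lambda_i(\nu)=(1_{\sigma_i(p)},\nu).
\]
By \eqref{crossed} and the definition of the product,
\begin{equation}\label{rules}
\begin{gathered}
\theta(q)(g,\alpha)=(g,\alpha)\theta(q)=((-q)*g,\alpha+\partial q),\\
\lambda_j(\nu')(g,\alpha)=(g,\alpha+\nu'),\qquad(g,\alpha)\lambda_i(\nu)=(-\nu\cdot g,\alpha+\nu).
\end{gathered}
\end{equation}
Moreover $u\cdot g=g$ for $u\in\s_p$, since the connected group $\s_p$ acts on the discrete set $s\n(\sigma_i(p))$. So $\Gamma_\bu$ is a framed groupoid in the following sense.

\begin{definition}\label{framed}
A \emph{framed groupoid} over a countable family of charts is a Hausdorff, second countable groupoid $\Gamma_1\rightrightarrows\coprod\Omega_i$, with $s,t$ local homeomorphisms and all arrows of the form $p_i\to p_j$, together with:
\begin{enumerate}
\item A homomorphism $\tau\colon\Gamma_1\to V$ which is smooth and closed along local sections.
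\item Central sections $\theta(q)$, multiplicative in $q\in Q$, with $\tau\theta(q)=\partial q$.
\item Sections $\lambda_i(\nu)$ of $I$ over $\Omega_i$, multiplicative in $\nu\in\Lambda_i$, with $\tau\lambda_i(\nu)=\nu$.
\end{enumerate}
For each arrow $w\colon p_i\to p_j$, the two charts must have the same affine functions vanishing at $p$, and $w\lambda_i(\nu)=\lambda_j(\nu)w$ must hold for $\nu\in\Lambda_p$.
\end{definition}

Since $E_i/V=\Omega_i$, the orbit space of $\Gamma_\bu$ is $W$. There is an injective homomorphism to the flow groupoid of $X_0$,
\[
\ev\colon\Gamma_1\to K,\qquad(g,\alpha)\mapsto\rho_{\alpha(p)}\,g,
\]
which preserves $\tau$ and $\theta$. Every arrow $k\colon\sigma_i(p)\to\sigma_j(p)$ of $K$ has the form
\begin{equation}\label{ev}
k=\rho_u\ev(w),\qquad u\in\s_p.
\end{equation}
Indeed, take $g=\rho_{-\tau k}\,k$. Then $\alpha(p)\equiv\tau k$ modulo $\Lambda_j+\s_p$, and we may change $\alpha$ by $\Lambda_j$. In particular, at a regular point $\ev$ identifies the isotropy group of $p_i$ with $K_{\sigma_i(p)}$.

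It follows that (T3) holds if and only if $\tau$ is locally constant on $I$. In one direction this is because $I$ is second countable. In the other, along a section of $I$ over a convex set, $\tau$ takes countably many values on the interior, and so is constant.

Now let $\X$ be toric, and present it by a standard groupoid. Then $(W,\psi)$ is a moment domain and $\Gamma_\bu$ is a gerbe over it. Put $\partial_\Gamma=\tau|_I$. If a facet $f$ meets $\Omega_i$ in $\{\ell_a=0\}$, put $\lambda_f=\lambda_i(v_a)$ there. This is a decorated gerbe, which we call the \emph{moment gerbe} of $\X$.

There is one more invariant. Let $\mathcal C$ be the sheaf of closed $1$-forms on $W$. The sequence $0\to\R\to C^\infty\to\mathcal C\to0$ is exact and $C^\infty$ is fine, so $H^1(W;\mathcal C)=H^2(W;\R)$. Consider the closed $1$-form
\begin{equation}\label{eta}
\eta=\langle\tau,dp\rangle-d\langle\tau,p\rangle=-\langle d\tau,p\rangle
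\end{equation}
on $\Gamma_1$. Two local sections from $\Omega_i$ to $\Omega_j$ differ by a section of $I$, along which $d\tau=0$. So $\eta$ descends to closed forms $\eta_{ij}$ on the intersections $\Omega_i\cap\Omega_j\subset W$. They form a \v Cech cocycle because $\tau$ is a homomorphism. Its class
\[
c(\tau)\in H^2(W;\R)
\]
is the \emph{horizontal class} of $\X$. These constructions commute with restriction to a subfamily of charts covering $W$. By Lemma~\ref{link}, the moment gerbe and the horizontal class are well defined up to equivalence.

\section{Classification}\label{sec6}

\begin{theorem}\label{main}
Let $\G$ be a stacky torus. Taking the moment gerbe and the horizontal class defines a bijection from the set of equivalence classes of toric symplectic $\G$-stacks to the set of equivalence classes of pairs $(\Gamma_\bu,c)$, where $\Gamma_\bu$ is a decorated gerbe over a moment domain $(W,\psi)$ and $c\in H^2(W;\R)$.
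\end{theorem}

\begin{proof}
By Theorem~\ref{normalform}, Lemma~\ref{link}, and Theorem~\ref{reconstruct}, equivalence classes of toric symplectic stacks correspond to linking classes of those framed groupoids for which $W$ is Hausdorff and $\tau|_I$ is locally constant. By Theorem~\ref{cocycles}, the latter correspond to equivalence classes of pairs $(\Gamma_\bu,c)$.
\end{proof}

In the cases of most interest the gerbe can be made explicit. The corollaries below are proved in Section~\ref{sec9}.

\begin{corollary}\label{free}
Generically free toric symplectic stacks are classified by isomorphism classes of tuples $(W,\psi,\{q_f\},c)$. Here $(W,\psi)$ is a moment domain, $q_f$ is an element of $Q$ such that $\partial q_f$ is a nonzero inward normal to the facet $f$, and $c\in H^2(W;Q\times\R)$.
\end{corollary}

When $Q$ is a lattice and the $q_f$ at each point of $W$ extend to a basis of $Q$, these are the data of \cite[Theorem~1.3]{KL}. We call $\X$ compact or connected if $\X^\coarse$ is.

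\begin{corollary}\label{polytopes}
If $\X$ is a compact connected toric symplectic stack, then $\psi$ identifies $W$ with a simple convex polytope $\Delta$, and $\X$ is determined by its moment gerbe. Those $\X$ for which $I\to\Gamma_0$ is a locally trivial bundle of groups are classified by isomorphism classes of tuples
\[
(\Delta,\ \Pi,\ \partial_\Pi\colon\Pi\to V,\ \theta\colon Q\to Z(\Pi),\ \{\lambda_f\}).
\]
Here $\Pi$ is a countable group with center $Z(\Pi)$, the homomorphisms satisfy $\partial_\Pi\theta=\partial$, and $\lambda_f$ is an element of $Z(\Pi)$ such that $\partial_\Pi\lambda_f$ is a nonzero inward normal to $f$.
\end{corollary}

\begin{corollary}\label{orbifolds}
Consider compact connected Hamiltonian $\G$-stacks of dimension $2n$ with at least one regular point. Those on which the action is proper are classified by the tuples of Corollary~\ref{polytopes} in which $\theta(Q)$ has finite index in $\Pi$. If $\G$ is an ordinary torus, these are exactly the ones which are orbifolds, effective or not.
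\end{corollary}

\begin{corollary}\label{compact}
The compact toric symplectic stacks of \cite{H} are exactly the compact, connected, generically free toric symplectic stacks. They are classified by pairs $(\Delta,\{q_f\})$, where $\Delta$ is a simple polytope and the $q_f\in Q$ are as in Corollary~\ref{free}. The labels of \cite{H} are the groups $\Lambda_f=\Z\,\partial(q_f)$. For $n\ge1$, the data $(\Delta,\{\Lambda_f\})$ determine the stack in all cases if and only if $\partial$ is injective.
\end{corollary}

For a generically free stack, we will see that the isotropy group of $\X$ at a point over $p\in W$ is
\begin{equation}\label{isotropy}
\partial\n(\s_p)\big/\langle q_f\mid p\in f\rangle.
\end{equation}

\begin{example}\label{counter}
Let $Q=\Z\times\Z/2$, with $\partial$ the projection to $\Z\subset\R$. Let $\Delta=[0,1]$, with $q_0=(2,\epsilon)$ and $q_1=(-1,0)$, where $\epsilon\in\Z/2$. Both values of $\epsilon$ give $\Lambda_0=2\Z$ and $\Lambda_1=\Z$. By \eqref{isotropy}, the isotropy group over $0$ is $\Z/2\times\Z/2$ for $\epsilon=0$ and $\Z/4$ for $\epsilon=1$. All other isotropy groups have order two. So the two stacks are not equivalent even as differentiable stacks.

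The discrepancy with \cite{H} enters in Proposition~4.1 there, where the lattice $\Lambda$ is lifted to $Q$ by a splitting of $\partial$ fixed in advance. The stack prescribes its own lift, generated by the $q_f$, and this need not come from any splitting. For the same reason, the $\ker\partial$-gerbe of \cite[Lemma~8.6]{H} need not be trivial.
\end{example}

\section{Reconstruction}\label{sec7}

Here we show that no information is lost in passing from a standard groupoid to its framed groupoid. Neither (T1) nor (T3) is used.

\begin{theorem}\label{reconstruct}
Fix a countable family of charts. The construction $X_\bu\mapsto\Gamma_\bu$ is a bijection from standard groupoids to framed groupoids over this family, both taken up to isomorphisms which are the identity on objects. It induces a bijection between linking classes of standard groupoids and of framed groupoids.
\end{theorem}

\begin{proof}
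The construction preserves orbit spaces and commutes with restriction to a subfamily of charts. So the second claim follows from the first. For the first we build an inverse: we define it as a groupoid, give it a smooth structure, and then compare the two constructions.

Let $\Gamma_\bu$ be a framed groupoid. Let $X_0=\coprod E_i$, and let $X_1$ be the quotient of $V\times\Gamma_1$ by the relation
\begin{equation}\label{relation}
(v,w)\sim\big(v+\nu+u,\ \lambda_j(\nu')\,w\,\lambda_i(\nu)\big),\qquad\nu\in\Lambda_i,\ \nu'\in\Lambda_j,\ u\in\s_p,
\end{equation}
for $w\colon p_i\to p_j$. In a class $[v,w]$, the vector $v$ can be replaced by any vector which sends $\sigma_i(p)$ to the same point. Once $v$ is fixed,
\begin{equation}\label{fiber}
[v,w]=[v,w']\quad\text{if and only if}\quad w'\in\lambda_j(\Lambda_j)\,w.
\end{equation}
This is because $\nu+u=0$ forces $\nu\in\Lambda_p$, and then $w\lambda_i(\nu)=\lambda_j(\nu)w$. Define
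\begin{gather*}
s[v,w]=v\cdot\sigma_i(p),\qquad t[v,w]=(v-\tau w)\cdot\sigma_j(p),\\
[v-\tau w,w']\circ[v,w]=[v,w'w],\\
v'\cdot[v,w]=[v+v',w],\qquad q*[v,w]=[v,\theta(q)\n w].
\end{gather*}
The source, the target, and the two actions respect \eqref{relation}. Every composable pair can be written in the displayed form, and by \eqref{fiber} the product does not depend on $w'$ within its class. If $(v,w)$ is changed as in \eqref{relation}, the first factor can be written $[v-\tau w-\nu'+u,\ w'\lambda_j(\nu')\n]$. The product becomes $[v+\nu+u,\ w'w\lambda_i(\nu)]$, which is again $[v,w'w]$. So $X_\bu$ is a groupoid, with units $[v,1]$. The identities \eqref{crossed} hold because $\theta(q)$ is central.

Next, extend $w\colon p_i\to p_j$ to a section over a small convex neighborhood $U$ of $p$. The relation $w\lambda_i(\nu)=\lambda_j(\nu)w$ for $\nu\in\Lambda_p$ then holds on all of $U$. Hence
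\[
\kappa_w\colon E_U\to X_1,\qquad v\cdot\sigma(p')\mapsto[v,w(p')]
\]
is well defined. The map $s\circ\kappa_w$ is the covering $E_U\to\mu\n(U)\subset E_i$. The map $t\circ\kappa_w$ is translation by the closed map $-\tau w$, followed by the corresponding covering for $E_j$. Both are local symplectomorphisms preserving $\mu$. In particular we get a local section of $s$ through $[v,w]$, namely
\begin{equation}\label{section}
v'\cdot\sigma_i(p')\mapsto[v',w(p')],\qquad(v',p')\text{ near }(v+\s_p)\times\{p\}.
\end{equation}
Its germ does not change when $(v,w)$ is changed as in \eqref{relation}. Its germ at a nearby point is the germ attached to its value there, since $\s_{p'}\subset\s_p$. So these sections give $X_1$ a smooth structure for which $s$ and $t$ are \'etale. Products, inverses, and the two actions take such sections to such sections, and are smooth. Countably many of the open maps $\kappa_w$ cover $X_1$, so it is second countable.

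To see that $X_1$ is Hausdorff, suppose that two arrows cannot be separated. They have the same source and target, so they can be written $[v,w]$ and $[v,w']$. Their sections \eqref{section} agree at a sequence of points over $p_r\to p$. By \eqref{fiber}, $w'(p_r)=\lambda_j(\nu_r)w(p_r)$. The vectors $\nu_r=\tau w'(p_r)-\tau w(p_r)$ converge in $\Lambda_j$, so they are eventually equal to some $\nu$. Since $\Gamma_1$ is Hausdorff, $w'=\lambda_j(\nu)w$, and the two arrows are equal. Thus $X_\bu$ is a standard groupoid.

It remains to compare the constructions. For the groupoid $X_\bu$ just built, send $w$ to the pair consisting of $[0,w]$ and the germ of $\tau$ along $w$. This maps $\Gamma_1$ to the framed groupoid of $X_\bu$. It is bijective by \eqref{fiber} and the uniqueness in Lemma~\ref{germs}. It preserves local sections, products, $\tau$, $\theta$, and the $\lambda_i$, by their definitions.

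Conversely, let $\Gamma_\bu$ come from a standard groupoid $X'_\bu$, and consider
\[
X_1\to X'_1,\qquad[v,(g,\alpha)]\mapsto v\cdot g.
\]
It is well defined by \eqref{rules} and the fact that $\s_p$ fixes $g$. It is surjective by Lemma~\ref{germs}. If two classes have the same image, we may give them the same $v$. Then they have the same $g$, and their $\alpha$ differ by $\Lambda_j$, so they are equal. The map preserves products and the two actions, again by \eqref{rules} and the definition of the product. A local section of $s\colon X'_1\to X_0$ commutes with the local flows, so the sections \eqref{section} go to smooth sections. Hence the map is an isomorphism.
\end{proof}

\begin{remark}
Theorems~\ref{normalform} and~\ref{reconstruct} also classify the stacks which satisfy (T2) and (T3) and whose orbit space is only locally Hausdorff. They correspond to linking classes of framed groupoids with $\tau|_I$ locally constant. This covers the examples with doubled orbits in \cite[Remark~3.3]{H}.
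\end{remark}

\section{Existence and global uniqueness}\label{sec8}

When $W$ is Hausdorff, partitions of unity remove the smooth part of the data.

\begin{theorem}\label{cocycles}
Consider the framed groupoids for which $W$ is Hausdorff and $\tau|_I$ is locally constant. Taking the decorated gerbe and the class $c(\tau)$ is a bijection from their linking classes to the equivalence classes of pairs $(\Gamma_\bu,c)$.
\end{theorem}

\begin{proof}
Call a decorated gerbe \emph{adapted} if the following holds for each $i$: the set $\Omega_i$ is a chart whose vectors $v_a$ are the $\partial_\Gamma\lambda_f$ of the facets meeting it, and these $\lambda_f$ extend to sections over $\Omega_i$. Every decorated gerbe becomes adapted after refining the cover. The extensions are unique. They commute at a point lying on all these facets, and hence on $\Omega_i$, so they define sections $\lambda_i(\nu)$. A \emph{cocycle} on an adapted gerbe is a homomorphism $\tau\colon\Gamma_1\to V$ which is smooth and closed along local sections and restricts to $\partial_\Gamma$ on $I$. The framed groupoids in the theorem are the same thing as adapted gerbes with a cocycle.

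\begin{lemma}\label{exist}
Let $\Gamma_\bu$ be an adapted gerbe. Every $c\in H^2(W;\R)$ is the class of a cocycle. If two cocycles $\tau,\tau'$ have the same class, then there are closed maps $\alpha_i\colon\Omega_i\to V$ such that $\tau'-\tau=\alpha_j-\alpha_i$ on the arrows from $\Omega_i$ to $\Omega_j$.
\end{lemma}

\begin{proof}
We first find one cocycle. Fix an index $l$. For each $i$, choose a smooth function $h_i$ on the space of arrows from $\Omega_l$ to $\Omega_i$, with
\[
h_i(w\gamma)=h_i(w)+\langle\partial_\Gamma\gamma,p\rangle\qquad\text{for }\gamma\in I.
\]
A local section of this space of arrows determines such a function locally, and a partition of unity on $\Omega_l\cap\Omega_i$ patches these together. For an arrow $w\colon p_i\to p_j$ lying over $\Omega_l$, put $H_l(w)=h_j(ww')-h_i(w')$, where $w'\colon p_l\to p_i$ is arbitrary. Then $H_l$ is a smooth homomorphism to $\R$ on the arrows over $\Omega_l$, and it equals $\langle\partial_\Gamma,p\rangle$ on $I$. Let $\{\chi_l\}$ be a partition of unity on $W$ subordinate to the cover. Then $H=\sum\chi_lH_l$ has the same properties on all of $\Gamma_1$, and the equation $\langle\tau,dp\rangle=dH$ defines a cocycle $\tau$.

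The other cocycles are the sums $\tau+\alpha$, where $\alpha=(\alpha_{ij})$ is a \v Cech $1$-cocycle of closed maps, which we identify with closed $1$-forms. Adding $\alpha$ changes the form \eqref{eta} by $\alpha_{ij}-d\langle\alpha_{ij},p\rangle$. The functions $\langle\alpha_{ij},p\rangle$ form a cocycle in the fine sheaf $C^\infty$, so they form a coboundary. Hence
\[
c(\tau+\alpha)=c(\tau)+[\alpha].
\]
Each $\Omega_i$ is convex, so $H^1(\Omega_i;\mathcal C)=H^2(\Omega_i;\R)=0$. The first \v Cech cohomology of our cover with coefficients in $\mathcal C$ is therefore $H^1(W;\mathcal C)$. Both claims follow.
\end{proof}

The first part of the lemma shows that the map in the theorem is surjective. For injectivity, let $(\Gamma_\bu,\tau)$ and $(\Gamma'_\bu,\tau')$ have equivalent invariants. Identify their domains, and let $\Gamma''_\bu$ be a decorated gerbe linking them, so that $c(\tau)=c(\tau')=c$. It is adapted, since this is a condition on each chart separately. Choose a cocycle $\tau''$ on it with class $c$. By the lemma, its restrictions to $\Gamma_\bu$ and $\Gamma'_\bu$ differ from $\tau$ and $\tau'$ by the coboundaries of families $(\alpha_i)$ and $(\alpha'_{i'})$. Add to $\tau''$ the coboundary of the union of these two families. The result restricts to $\tau$ and to $\tau'$, and so the two framed groupoids are linked.
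\end{proof}

\section{Polytopes and proper actions}\label{sec9}

\begin{proof}[Proof of Corollary~\ref{free}]
By \eqref{ev}, $\X$ is generically free if and only if $\theta$ maps $Q$ bijectively onto the isotropy groups of $\Gamma_\bu$ at interior points. The same then holds at every point. Indeed, an element of $I$ extends to a section over a connected open set, which agrees with some $\theta(q)$ at an interior point and hence everywhere. If $\theta(q)$ is trivial at one point, it is trivial nearby.

So $\theta$ identifies $I$ with $Q\times\Gamma_0$, and $\Gamma_\bu$ is a gerbe with band $Q$. Such gerbes are classified by $H^2(W;Q)$ \cite{Gi}. The map $\partial_\Gamma$ is determined by $\partial$. Each facet is connected, so $\lambda_f=\theta(q_f)$ for a unique $q_f\in Q$. Now apply Theorem~\ref{main}.
\end{proof}

By \eqref{fiber}, the isotropy group of $X_\bu$ at $\sigma_i(p)$ consists of the $w\colon p_i\to p_i$ with $\tau w\in\Lambda_i+\s_p$, modulo $\lambda_i(\Lambda_i)$. Equivalently, it consists of those with $\tau w\in\s_p$, modulo $\lambda_i(\Lambda_p)$. In the generically free case this is \eqref{isotropy}.

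\begin{proof}[Proof of Corollary~\ref{polytopes}]
Since $V$ is connected and $V/\partial(Q)$ is compact, a toric stack is compact and connected if and only if $W$ is. In that case we apply the usual local-to-global argument; compare \cite{HNP}. Pull back a Euclidean metric along $\psi$, and give $W$ the length metric. By compactness, any two points are joined by a shortest path. The charts are convex, so this path is straight in each chart, and $\psi$ maps it isometrically onto a segment. Hence $\psi$ is an embedding with convex image $\Delta$. Being compact and locally a simple cone, $\Delta$ is a simple polytope. In particular $H^2(W;\R)=0$.

Suppose that $I$ is locally trivial, with fiber $\Pi$. The band of the gerbe is locally constant, and so it is constant because $\Delta$ is simply connected. Gerbes with this band form a torsor under $H^2(\Delta;Z(\Pi))=0$ \cite{Gi}. So $\Gamma_\bu$ is equivalent to the trivial gerbe $\Pi\times\Delta\rightrightarrows\Delta$, whose decorations are the data in the statement. If two trivial gerbes are linked, the arrows from one to the other form a covering space of $\Delta$. Conjugation by a section of it is an isomorphism of the groups which respects the decorations. Conversely, such an isomorphism gives an equivalence.
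\end{proof}

\begin{lemma}\label{proper}
Let $\X$ be a Hamiltonian $\G$-stack of dimension $2n$ satisfying \textup{(T2)}. The action is proper if and only if $\X$ is toric, $I\to\Gamma_0$ is a locally trivial bundle of groups, and $\theta(Q)$ has finite index in its fibers.
\end{lemma}

\begin{proof}
Suppose that the action is proper. The orbit relation of $K$ is closed, and $M\to W$ is open, so $W$ is Hausdorff. At a regular point $K_y$ is discrete, so $\theta(Q)$ has finite index in it. The periods then lie in the $\Q$-span of $\partial(Q)$, and $\X$ is toric.

Take a standard presentation. If $\ev(w_r)$ converges, so does $w_r$. Indeed, $\tau w_r$ converges, and $[0,w_r]$ converges to some $[0,w]$. So eventually $w_r=\lambda_j(\nu_r)w(p_r)$, where $\nu_r$ converges and is thus eventually constant. Hence $\Gamma_\bu$ has the same properness property as $K$. In particular, $\theta(Q)$ has finite index in the isotropy group $\Pi$ of any object. Extend a finite set of coset representatives to sections over a connected neighborhood $U$. Multiplying by the $\theta(q)$, we extend every element of $\Pi$ over $U$. These sections are disjoint and multiply as in $\Pi$. By properness, they exhaust $I|_U$ once $U$ is small enough.

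Conversely, let $k_r\in K$ have convergent sources $v_r\cdot\sigma_i(p_r)$ and targets $v'_r\cdot\sigma_j(p_r)$, where we may take $v_r$ and $v_r'$ bounded. By \eqref{ev}, $k_r=\rho_{v'_r+u_r}\ev(w_r)\rho_{v_r}\n$ with $u_r\in\s_{p_r}$. Changing $w_r$ by $\lambda_j(\Lambda_{p_r})$, we may take $u_r$ bounded. Let $p=\lim p_r$. Since $W$ is Hausdorff, $p_i$ and $p_j$ are joined by an arrow. Near $p$, the arrows from $\Omega_i$ to $\Omega_j$ therefore form a trivial covering with finitely many sheets modulo $\theta(Q)$. So a subsequence of the $w_r$ converges modulo $\theta(Q)$, and the same follows for the $k_r$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{orbifolds}]
The first claim follows from Lemma~\ref{proper} and Corollary~\ref{polytopes}. Now let $\partial$ embed $Q$ as a lattice. Suppose that $\X$ is an orbifold, and let $k_r=(g_r,v_r)$ have convergent sources and targets. After multiplying by elements of $\theta(Q)$ and passing to a subsequence, $v_r$ converges. Then a subsequence of the $g_r$ converges, since $\X$ is a proper stack. Conversely, suppose that the action is proper, and let $g_r\in\ker\tau$ have convergent sources and targets. Along a subsequence $\theta(q_r)g_r$ converges. Then $\partial q_r$ converges, so $q_r$ is eventually constant and $g_r$ converges. Thus $\ker\tau$ is a proper \'etale groupoid.
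\end{proof}

\begin{proof}[Proof of Corollary~\ref{compact}]
One inclusion is Remark~\ref{compare}. Conversely, let $\X$ be compact, connected, and generically free. Regular points are dense by Theorem~\ref{normalform}, and each fiber of $\mu$ is one orbit by Corollary~\ref{polytopes}. For a regular value $p$, the orbit map $\G\to\mu\n(p)$ is \'etale, surjective, and fully faithful, so it is an equivalence. These are the conditions of \cite[Definition~3.2]{H}. The classification follows from Corollary~\ref{free}, since $\Delta$ is contractible.

Let $p$ be an interior point of a facet $f$. In the proof of \cite[Proposition~5.4]{H}, $\Lambda_f$ is described as the image under $\partial$ of the kernel of the map from $\partial\n(\s_p)$ to the isotropy group over $p$. By \eqref{isotropy}, this is $\Z\,\partial(q_f)$. If $\partial$ is injective, then $\Lambda_f$ determines $q_f$.

Suppose instead that $n\ge1$ and $0\ne q\in\ker\partial$. Choose $q_1,\dots,q_n\in Q$ whose images form a basis of $V$, and let $q_0=-q_1-\dots-q_n$. Let $\Delta$ be a simplex with inward normals $\partial q_0,\dots,\partial q_n$. The labels $(q_0,q_1,\dots,q_n)$ and $(q_0+q,q_1,\dots,q_n)$ give the same groups $\Lambda_f$ and inequivalent stacks. They remain inequivalent if, as in \cite{H}, one allows automorphisms of $\G$ and translations of $\mu$. Indeed, the gerbe and its sections $\lambda_f$ are constructed from $\omega$ and $\mu$ alone, and the product of all the $\lambda_f$ is trivial for the first stack but not for the second.
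\end{proof}

\end{document}
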